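\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{plain}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}

\title{Computing EF1 Allocations with $\Theta(\log\log m)$ Value Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many value queries are needed to divide $m$ indivisible
goods among a fixed number of additive agents so that the result is
envy-free up to one good (EF1). If the algorithm may fail with probability
$\delta\le1/3$, the answer is
$\Theta(\min\{\log m,\ \log\log m+\log(1/\delta)\})$.
For constant $\delta$ this is $\Theta(\log\log m)$, exponentially below
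the best previous bound and below the lower bound for deterministic
algorithms. For $n$ agents, our randomized algorithm uses
$O(n^3\log\log m+n^5\log(n/\delta))$ queries and our deterministic
algorithm uses $O(n^4\log m)$. Both run in polynomial time, and the latter
answers a question of Dupr\'e la Tour and Igarashi. Randomization gives
no such speedup for comparison queries or for subadditive valuations.
\end{abstract}

\section{Introduction}

We study how much must be learned about a group of agents before
indivisible goods can be divided fairly among them. Our criterion is
\emph{envy-freeness up to one good} (EF1)~\cite{Budish11}. It permits an
agent to prefer someone else's bundle only if this preference disappears
when a single good is taken out of that bundle. Lipton et
al.~\cite{LMMS04} showed that EF1 can be met for all monotone valuations.

Oh, Procaccia, and Suksompong~\cite{OPS21} asked how many \emph{value
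queries} this takes, where a query returns one agent's value for one set
of goods. For $m$ goods and up to three additive agents they obtained
$O(\log m)$ queries, and they proved that deterministic algorithms need
$\Omega(\log m)$. Later work has taken $\log m$ as the target. Lin, Liu,
Tao, and Zhou~\cite{LLTZ26} recently reached it for every fixed number
of agents.

The lower bound rests on two valuable goods hidden among worthless ones.
A deterministic algorithm needs a binary search to be sure of separating
them, whereas a few random splits are likely to do so. This leaves open
whether the logarithm is a cost of fairness or only a cost of certainty.
We show that it is a cost of certainty. With any constant error
probability, the correct order is $\log\log m$.

\subsection{Our results}

Throughout, there are $n\ge2$ agents and $m>n$ goods. Valuations are
nonnegative and additive unless we say otherwise.

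\begin{theorem}[Randomized algorithm]
\label{thm:random}
For every $\delta\in(0,1)$, there is a randomized algorithm that makes
\[
 O\bigl(n^3\log\log m+n^5\log(n/\delta)\bigr)
\]
value queries and returns a complete EF1 allocation with probability at
least $1-\delta$. Its running time is polynomial in $n$, $m$, and
$\log(1/\delta)$.
\end{theorem}

The guarantee is exact EF1 on every instance. The probability refers only
to the algorithm's own random choices. The main subroutine also gives a
deterministic result.

\begin{theorem}[Deterministic algorithm]
\label{thm:det}
A complete EF1 allocation can be found deterministically with
$O(n^4\log m)$ value queries, in time polynomial in $n$ and $m$.
\end{theorem}

For fixed $n$, these two algorithms are together optimal over the whole
range of error probabilities. We read $\log(1/0)$ as $\infty$.

\begin{theorem}[Tight bound]
\label{thm:tight}
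Fix $n\ge2$. For $0\le\delta\le1/3$, the number of value queries needed to
find a complete EF1 allocation with error probability at most $\delta$ is
\[
 \Theta\bigl(\min\{\log m,\ \log\log m+\log(1/\delta)\}\bigr).
\]
The implied constants depend only on $n$. The lower bound holds for
identical valuations.
\end{theorem}

The speedup disappears if the agents only say which of two bundles they
prefer, or if additivity is relaxed to subadditivity.

\begin{theorem}[Separations]
\label{thm:separation}
Fix $n\ge2$. Finding a complete EF1 allocation with error probability at
most $1/3$ requires $\Omega(\log m)$ comparison queries for identical
additive valuations, and $\Omega(\log m)$ value queries for identical
monotone subadditive valuations.
\end{theorem}

\subsection{Closest previous work}

Lin et al.~\cite{LLTZ26} use $O(n^8\log m)$ comparison queries, which
gives the same bound for value queries. Dupr\'e la Tour and
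Igarashi~\cite{DI26} use $O(n^5\log^2m)$ value queries and polynomial time.
They ask whether polynomial time is compatible with a single logarithm.
Theorem~\ref{thm:det} shows that it is, and improves both query bounds in
the value-query model. It does not subsume the result of Lin et al., which
uses weaker queries and also covers chores.

Both of those algorithms are deterministic. We know of no earlier EF1
algorithm that uses $o(\log m)$ value queries, even for two agents.
From~\cite{DI26} we take two ideas: repeatedly halving a bounded number of
blocks, and measuring a reserve by its value after its best few goods are
deleted. We do not use their consensus construction.

\subsection{Proof overview}

\paragraph{Repairing envy.}
We keep a partial allocation and a \emph{pool} of unallocated goods.
The allocation may violate EF1, but each agent's violation is small
compared with her trimmed value for the pool. Picking rounds along the
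envy graph use pool goods to remove such violations. We implement these
rounds on $K$ objects with $O(n^4\log K)$ queries, by scheduling each
block before enough smaller blocks to repair the envy that it causes.
Taking the objects to be single goods proves Theorem~\ref{thm:det}.

\paragraph{Random sets as money.}
Suppose that the pool consists of about $N$ goods of value about one.
A random subset of any prescribed expected value then has that value up
to an error of order $\sqrt N$, for all agents at once. We can therefore
pay envy-eliminating subsidies in random subsets, and keep only $N^{3/4}$
goods to cover the errors. After $O(\log\log m)$ such steps the pool is
small. The subsidies are computed from capped values, so they need not
pay for envy that EF1 already permits.

\paragraph{Handling valuable goods without finding them.}
Random subsets are poor money when a few goods carry most of the value,
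and we cannot afford to locate those goods. Instead we hash the pool into
$(n/\delta)^{O(1)}$ parts. With high probability, each part has negligible
value once its best good is removed. The repair procedure can then treat
the parts as single goods, at a cost independent of $m$.

\paragraph{Retiring the agents.}
Different agents exhaust the concentration of the pool at different times.
We run the fast steps until this happens to one agent. Two repair steps
then give her so much slack that no allocation of the remaining pool can
violate her EF1 conditions. We continue with the other agents.

\paragraph{Why $\log\log m$ queries are needed.}
For independent Gaussian values, a small change to a known set cannot
correct its imbalance, while a large change brings fresh noise. It follows
that one query can do no better than take a fixed root of the smallest
available imbalance.

\subsection{Related work}

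Bu et al.~\cite{BLLST24} introduced comparison queries for this problem.
Feige~\cite{Feige25} proved an $\Omega(n\log(m/n))$ lower bound on
randomized communication for a relaxation of EF1. This is consistent with
Theorem~\ref{thm:random}, since an answer to a value query can carry many
bits. The comparison half of Theorem~\ref{thm:separation} is close to
Feige's bound, and we include its short proof for completeness.

Picking in a topological order of the envy graph is due to Biswas and
Barman~\cite{BB18}. Our subsidies are the path weights of Halpern and
Shah~\cite{HS19}, bounded as in Brustle et al.~\cite{BDNSV20}. We estimate
second moments by the method of Alon, Matias, and Szegedy~\cite{AMS99}.
Doubly logarithmic bounds caused by repeated roots are familiar from
interpolation search~\cite{YY76} and adaptive sparse
recovery~\cite{IPW11,PW13}. The recovery algorithms locate a large
coordinate using measurements with real coefficients, which value queries
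do not provide.

\section{Preliminaries}

\subsection{Allocation}

The agents are $[n]=\{1,\ldots,n\}$ and the set of goods is $M$. Agent $i$
values $S\subseteq M$ at $v_i(S)=\sum_{g\in S}v_i(g)$. A partial allocation
$A=(A_1,\ldots,A_n)$ gives disjoint bundles to the agents. Its \emph{pool}
is $P=M\setminus\bigcup_jA_j$, and $A$ is \emph{complete} if
$P=\varnothing$. Our algorithms only move goods from the pool into bundles
and permute the bundles. We regard a bundle as keeping its identity under
both operations.

Let $\mu_i(S)$ be the largest value of a good in $S$, with
$\mu_i(\varnothing)=0$, and put $v_i^-(S)=v_i(S)-\mu_i(S)$.
For disjoint sets $B$ and $S$,
\begin{equation}
 v_i^-(B\cup S)\le v_i^-(B)+v_i(S).
 \label{eq:add}
\end{equation}
Let $T_i^k(S)$ be the value left after deleting the $k$ most valuable goods
of $S$, which is zero if $|S|\le k$. The \emph{trimmed value} is
$T_i(S)=T_i^{n^2}(S)$. For a family $\cK$ of disjoint sets, $T_i(\cK)$ is
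the value left after deleting its $n^2$ most valuable members. When we rank
goods, ties are broken by a fixed order on $M$.

\subsection{Fairness}

The \emph{envy} of agent $i$ toward a bundle $B$ is $v_i(B)-v_i(A_i)$.
She \emph{envies} $B$ if this number is positive. Her \emph{excess} is
\[
 D_i(A)=\max_{j\in[n]}v_i^-(A_j)-v_i(A_i),
\]
which may be negative. The allocation is EF1 exactly when $D_i(A)\le0$ for
every $i$.

\subsection{Query model}

A value query $(i,S)$ is answered with $v_i(S)$. A comparison query tells
which of two sets has the larger value to an agent, and may report a tie.
Query bounds are for the worst case over both inputs and random choices.
An algorithm has error probability at most $\delta$ if, on every input, it
returns a complete EF1 allocation with probability at least $1-\delta$.

As in~\cite{DI26}, running times assume unit-cost exact arithmetic and
comparisons. A randomized algorithm may also draw independent uniform
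numbers from $[0,1]$. We write $\log$ for $\log_2$.

\subsection{Envy cycles}

The \emph{envy graph} has an edge from each agent to the owner of each
bundle that she envies. To \emph{eliminate envy cycles}~\cite{LMMS04}, we
repeatedly choose a directed cycle and pass to each of its agents the
bundle that she points to. No agent's own value decreases, so no envy
toward any bundle increases. Each agent can move to a better bundle at
most $n-1$ times, so the graph is acyclic after $O(n^2)$ exchanges.

\section{Algorithm and analysis}

We first give the deterministic repair procedure. We then use it to shrink
the pool at a cost independent of $m$, describe the fast steps, and combine
the two.

\subsection{Picking along the envy graph}

An \emph{item} is a set of unallocated goods that is handed out as a unit.
Given an agent $\ell$ and a nonempty family $\cQ$ of disjoint items, a
\emph{picking round} has two steps.
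\begin{enumerate}
\item Eliminate envy cycles.
\item Let $U$ consist of $\ell$ and all agents with a directed path to
      $\ell$. Order $U$ so that each agent precedes the members of $U$
      whom she envies. In this order, each agent moves her most valuable
      remaining item of $\cQ$ to her bundle, as long as items remain.
\end{enumerate}

\begin{lemma}[Picking]
\label{lem:picking}
Let $e$ and $e'$ be the envy of agent $i$ toward a bundle $B$ just before
and just after the second step.
\begin{enumerate}
\item[(a)] If $e\le0$, then $e'\le v_i(C)$, where $C$ is the item added to
      $B$, or $C=\varnothing$ if there is none.
\item[(b)] If $e>0$, then $e'\le e$. If also $i=\ell$ and $|\cQ|\ge n$,
      then $e'\le e-\min_{C\in\cQ}v_i(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Suppose that $i$ envies $B$. If $B$ receives an
item, its owner is in $U$. Then $i$ is also in $U$ and picks earlier, so
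she takes an item that she values at least as much. If $i=\ell$, the owner
of $B$ is outside $U$ because the graph is acyclic. In that case $B$
receives nothing, while $i$ receives an item whenever $|\cQ|\ge n$.
\end{proof}

\subsection{Repairing envy with few queries}

\begin{lemma}[Repair]
\label{lem:repair}
Let $A$ be a partial allocation, and let $\cK$ be a family of at most $K$
disjoint subsets of its pool, called \emph{atoms}, where $K\ge2$.
A deterministic polynomial-time algorithm allocates all atoms using
$O(n^4\log K)$ value queries, without decreasing any agent's own value.
For every agent $i$ and bundle $B$, the initial envy $e$ and final envy
$e'$ of $i$ toward $B$ satisfy at least one of the following:
\begin{enumerate}
\item[(i)] $e'\le e-T_i(\cK)/(4n^2)$;
\item[(ii)] $e'\le v_i(C)$, where $C$ is empty or is an atom added to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
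We may assume that $\cK$ is nonempty. A \emph{block} is a union of atoms.

\paragraph{Forming the items.}
Start with one \emph{live} block containing all atoms, and let
$L=\lceil\log K\rceil$. In stage $d=1,\ldots,L$, query every live block for
every agent. Each agent marks her $9n^2$ most valuable live blocks, or all
of them if there are fewer. Every unmarked block ceases to be live and
becomes a \emph{frozen item} of depth $d$. Every marked block with at least
two atoms is replaced by two live blocks whose numbers of atoms differ by
at most one. Marked single atoms stay live.

After stage $L$, all live blocks are atoms. Call them \emph{final items},
give them depth $L+1$, and query them for every agent. Also query the
bundles of $A$. There are never more than $18n^3$ live blocks, so we have
used $O(n^4\log K)$ queries. No more will be needed.

For $0\le d\le L$, let $X_i(d)$ be the total value to $i$ of the items of
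depth greater than $d$, after her $n^2$ most valuable final items are
deleted. This quantity is nonincreasing in $d$, and
$X_i(0)\ge T_i(\cK)$. Consider a frozen item $C$ of depth $d$. The $9n^2$
blocks that $i$ marked in stage $d$ are each worth at least $v_i(C)$, and
they are disjoint unions of deeper items. The deletion affects at most
$n^2$ of them. Hence
\begin{equation}
 X_i(d)\ge8n^2v_i(C).
 \label{eq:deeper}
\end{equation}

\paragraph{Forming the groups.}
For each agent $i$ separately, we form disjoint \emph{groups} of exactly
$n^2$ items. Sort the final items by decreasing value and cut the list into
consecutive groups, leaving any remainder ungrouped. Next, divide the
frozen items of positive value into classes. To form a class, take the
largest value $x$ of an unclassified frozen item, called the \emph{top} of
the class, and include all unclassified frozen items worth more than $x/2$.
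Sort each class by decreasing depth and cut it into groups in the same way.

The \emph{weight} of a group is the smallest value to $i$ of its items.
Its \emph{depth} is their smallest depth. Let $G_i(d)$ be the total weight
of the groups of $i$ that have depth greater than $d$. We claim that
\begin{equation}
 G_i(d)\ge X_i(d)/(4n^2)\qquad(0\le d\le L).
 \label{eq:groups}
\end{equation}

The weight of a group of final items is at least $1/n^2$ times the value
of the next group or remainder. These groups therefore have total weight
at least $1/n^2$ times the contribution of the final items to $X_i(d)$.

Let $\theta$ be the largest value of a frozen item of depth greater than
$d$, or zero if there is none. By~\eqref{eq:deeper} and monotonicity,
$X_i(d)\ge8n^2\theta$. In each class, the items of depth greater than $d$
form an initial segment. Fewer than $n^2$ of them are omitted by the groups
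of depth greater than $d$. A class containing such an item has top less
than $2\theta$, and successive tops decrease by a factor of at least two.
Thus the omitted items are worth at most $4n^2\theta$ in total. A group
within a class has weight at least $1/(2n^2)$ times its value. Altogether,
$G_i(d)\ge(X_i(d)-4n^2\theta)/(2n^2)$, which gives~\eqref{eq:groups}.

\paragraph{Scheduling the packets.}
Now consider the groups of all agents together. An item lies in at most
$n$ groups, so any $s$ groups contain at least $sn$ distinct items. By
Hall's theorem, we can choose a \emph{packet} of $n$ items from each group
so that all packets are disjoint. A packet inherits the agent and the depth
of its group. Every item left over forms a packet by itself, with its own
depth and an arbitrary agent.

Process the packets in order of increasing depth. For each packet, run
picking rounds with its agent as $\ell$ until the packet is empty.
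The number of items is $O(n^3\log K)$, and the packets are found by
bipartite matching, so the running time is polynomial.

\paragraph{Checking the guarantee.}
Fix $i$ and $B$. Call a round \emph{envious} if $i$ envies $B$ after its
first step. By Lemma~\ref{lem:picking}(b), an envious round does not
increase this envy. If it is the first round for a packet chosen from a
group of $i$, it decreases the envy by at least the weight of that group.
So if all rounds are envious, then $e'\le e-G_i(0)$, and (i) follows
from~\eqref{eq:groups}.

Otherwise, consider the last round that is not envious, and let $C$ be
what $B$ receives in it. After this round the envy is at most $v_i(C)$, and
it never increases again. This proves (ii) if $C$ is empty or final.
If $C$ is frozen and has depth $d$, its packet has depth at most $d$. All
packets of greater depth are processed later. Therefore
$e'\le v_i(C)-G_i(d)\le0$ by~\eqref{eq:deeper} and~\eqref{eq:groups},
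and (ii) holds with the empty set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Apply Lemma~\ref{lem:repair} to the empty allocation, with the individual
goods as atoms. Every initial envy is zero, so either alternative gives
the EF1 inequality.
\end{proof}

\subsection{Shrinking the pool}

For the rest of this section, let $h$ be the smallest power of two that is
at least $64n^2/\delta$. In particular, $h\ge256$. Powers of $h$ enter the
query bound only through their logarithms, so we do not optimize the
exponents.

A \emph{shrinking step} transforms $A$, with pool $P$, as follows.
Independently, each good of $P$ stays in the new pool $P'$ with probability
$h^{-13}$. Otherwise it is placed in one of $K=h^{64}$ atoms, chosen
uniformly. Applying Lemma~\ref{lem:repair} to the nonempty atoms gives the
new allocation $A'$. The step uses $O(n^4\log h)$ queries.

\begin{lemma}[Shrinking]
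\label{lem:shrink}
Fix $A$ and an agent $i$ with $D_i(A)\le T_i(P)/h$. With probability at
least $1-4/h$, all of the following hold.
\begin{enumerate}
\item[(a)] The pool $P'$ avoids her $h^4$ most valuable goods of $P$, and
      $v_i(P')\le h^{-12}T_i(P)$.
\item[(b)] $D_i(A')\le T_i(P')/(2h)$.
\item[(c)] If $\mu_i(A_j)\ge2v_i(P)$ for every $j$, then
      $D_i(A')+v_i(P')\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rank the goods of $P$ by their value to $i$. The pool $P'$ meets the top
$h^4$ goods with probability at most $1/h$. The goods outside the top $n^2$
contribute $h^{-13}T_i(P)$ to $\E[v_i(P')]$. By Markov's inequality, (a)
fails with probability at most $2/h$.

Put $b=h^{15}$ and $W=T_i^b(P)\le T_i(P)$. We compare both the new pool and
the atoms with $W$.

\paragraph{The new pool is large enough.}
Cut the ranking into consecutive runs of $b$ goods, ignoring a shorter last
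run. Let $w_s$ be the smallest value in run $s$, so that
$\sum_sw_s\ge W/b$. The number of goods of a run that stay in $P'$ has mean
$h^2$ and variance at most $h^2$. By Chebyshev's inequality, it is at most
$n^2$ with probability at most $4/h^2$. By Markov's inequality, the runs
for which this happens carry more than half of $\sum_sw_s$ with probability
at most $8/h^2\le1/h$. Every other run still meets $P'$ after any $n^2$
goods are deleted. Thus, except with probability $1/h$,
\begin{equation}
 T_i(P')\ge W/(2b).
 \label{eq:large}
\end{equation}

\paragraph{Each atom is almost a single good.}
Let $w(g)=\min\{v_i(g),W\}$. Only the top $b$ goods can be worth more than
$W$, so $w(P)\le(b+1)W\le2bW$. Two given goods share an atom with
probability at most $1/K$. Except with probability $b^2/K$, the top $b$
goods are therefore separated. In that case, if an atom $C$ has $w$-values
$x_1\ge x_2\ge\cdots$, then
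\[
 v_i^-(C)^2=\Bigl(\sum_{s\ge2}x_s\Bigr)^2\le\sum_{s\ne t}x_sx_t.
\]
The sum of the right side over all atoms has expectation at most
$4b^2W^2/K$. By Markov's inequality, except with total probability
$65b^4h^2/K\le1/h$, every atom satisfies
\begin{equation}
 v_i^-(C)\le W/(4bh).
 \label{eq:rest}
\end{equation}

\paragraph{Applying the repair.}
Assume (a), \eqref{eq:large}, and~\eqref{eq:rest}, and let $\cK$ be the
family of atoms. Deleting $n^2$ atoms removes their best goods and a
further value of at most $n^2W/(4bh)$. Hence
\[
 T_i(\cK)\ge T_i(P)-v_i(P')-n^2W/(4bh)\ge T_i(P)/2.
\]
Let $B'$ be a bundle of $A'$. The best value in a bundle cannot decrease
as it grows. So in case (i) of Lemma~\ref{lem:repair},
\[
 v_i^-(B')-v_i(A'_i)\le D_i(A)-\frac{T_i(P)}{8n^2}
 \le-\frac{T_i(P)}{h}\le-v_i(P').
\]
In case (ii), there is a set $C\subseteq B'$, empty or an atom, with
\[
 v_i^-(B')-v_i(A'_i)\le v_i(C)-\mu_i(B').
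\]
The right side is at most $v_i^-(C)$, which is at most $T_i(P')/(2h)$
by~\eqref{eq:large} and~\eqref{eq:rest}. This proves (b). Under the
hypothesis of (c), the right side is also at most
$v_i(P)-2v_i(P)\le-v_i(P')$.
\end{proof}

To use part (c) later, we want every bundle to contain a good that is at
least as valuable as anything in the pool.

\begin{lemma}[Initial allocation]
\label{lem:initial}
Using $O(n^4\log h)$ queries, one can construct a partial allocation $A$
with pool $P$ such that, with probability at least $1-7n/h$,
\[
 D_i(A)\le T_i(P)/(2h)
 \quad\text{and}\quad
 \mu_i(P)\le\mu_i(A_j)\qquad(i,j\in[n]).
\]
\end{lemma}

\begin{proof}
Assign the goods independently. Each good goes to each of the $n$ bundles
with probability $h^{-3}$, and otherwise stays in the pool. Let $S$ be the
set of assigned goods, and fix $i$.

The set $S$ meets her top $n^2$ goods with probability at most
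$n^3/h^3\le1/h$. The remaining goods contribute more than $T_i(M)/(2h)$ to
$v_i(S)$ with probability at most $2n/h^2\le1/h$. If neither event occurs,
then $T_i(M\setminus S)\ge T_i(M)/2$, and her excess is at most
$v_i(S)\le T_i(M\setminus S)/h$. If $m\ge h^4$, every bundle contains one
of her top $h^4$ goods, except with probability $ne^{-h}\le1/h$.

Now perform one shrinking step. Lemma~\ref{lem:shrink}(b) gives the first
inequality. By part (a), the new pool avoids her top $h^4$ goods of $M$,
and is empty if $m<h^4$. This gives the second inequality. The failure
probability is at most $7/h$ for each agent.
\end{proof}

\subsection{Using the pool as money}

We need the following version of the subsidy bounds
in~\cite{HS19,BDNSV20}.

\begin{lemma}[Subsidies]
\label{lem:subsidy}
Let $I\subseteq[n]$ and $\varepsilon\ge0$, and suppose that
$a_{ij}\le a_{ii}+\varepsilon$ for all $i\in I$ and $j\in[n]$. In
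polynomial time one can find a permutation $\pi$ of $[n]$ that fixes every
index outside $I$, and numbers $p_j\in[0,n\varepsilon]$, such that
\[
 a_{i\pi(i)}+p_{\pi(i)}\ge a_{ij}+p_j\qquad(i\in I,\ j\in[n]).
\]
\end{lemma}

\begin{proof}
After subtracting a constant from each row, we may assume that $a_{ii}=0$.
Choose $\pi$ to maximize $\sum_{i\in I}a_{i\pi(i)}$. This sum is
nonnegative. For $i\in I$ and $j\ne\pi(i)$, draw an arc from $\pi(i)$ to
$j$ of weight $a_{ij}-a_{i\pi(i)}$. A cycle of positive weight would
improve $\pi$, so there is none. Let $p_j$ be the maximum weight of a
path starting at $j$, allowing the path with no arcs. The displayed
inequalities follow, and $p_j\ge0$. A path whose arcs come from the agents
in $J\subseteq I$ has weight at most
\[
 |J|\varepsilon-\sum_{i\in J}a_{i\pi(i)}
 \le|J|\varepsilon+\sum_{i\in I\setminus J}a_{i\pi(i)}\le n\varepsilon.
 \qedhere
\]
\end{proof}

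\begin{lemma}[Fast phase]
\label{lem:fast}
Let $A$ have pool $P$, and let $I$ be a nonempty set of agents with
$D_i(A)\le T_i(P)/(2h)$ for every $i\in I$. Using
$O(n\log h+n^2\log\log m)$ queries, one can extend $A$ to an allocation
$A'$ with pool $P'$ and select an agent $\ell\in I$. Agents outside $I$
keep their bundles, possibly enlarged. With probability at least $1-5n/h$,
\[
 D_i(A')\le T_i(P')/h\quad(i\in I)
 \qquad\text{and}\qquad
 v_\ell(P')\le h^{11}\mu_\ell(P).
\]
\end{lemma}

\begin{proof}
For $i\in I$, query $V_i=v_i(P)$, and write
$\sigma_i^2=\sum_{g\in P}v_i(g)^2$.

\paragraph{Estimating the noise.}
For a uniformly random $S\subseteq P$, the variable $Z=2v_i(S)-V_i$
satisfies $\E Z^2=\sigma_i^2$ and $\E Z^4\le3\sigma_i^4$. The
Paley--Zygmund inequality gives $\Pr(Z^2\ge\sigma_i^2/4)\ge3/16$. Let $Y_i$
be the maximum of $4Z^2$ over $4\log h$ independent trials. Since
$(13/16)^4<1/2$ and $4\log h\le h$, with probability at least $1-2/h$ we
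have
\begin{equation}
 \sigma_i^2\le Y_i\le4h^2\sigma_i^2,
 \label{eq:estimate}
\end{equation}
where the upper bound uses Markov's inequality. From now on, condition on
estimates that satisfy~\eqref{eq:estimate} for all $i\in I$.

Let $\ell\in I$ minimize $\min\{m,V_i^2/Y_i\}$, reading the ratio as zero
if $Y_i=0$, and let $N$ be the minimum. The cap at $m$ only limits the cost
after a bad estimate, because $V_i^2\le m\sigma_i^2$. From
$\sigma_\ell^2\le\mu_\ell(P)V_\ell$ we obtain
\begin{equation}
 V_\ell\le4h^2N\mu_\ell(P).
 \label{eq:bottleneck}
\end{equation}
If $N<2h^8$, return $A$ unchanged. Both conclusions then hold.

Otherwise every $V_i$ is positive. Let $N_0$ be the largest power of two
not exceeding $N$. Rescale each $v_i$, for $i\in I$, so that $v_i(P)=N_0$.
This does not affect the statement. In the new units,
\eqref{eq:estimate} and~\eqref{eq:bottleneck} give
\begin{equation}
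 \sigma_i^2\le N_0\quad(i\in I),\qquad \mu_\ell(P)\ge1/(8h^2).
 \label{eq:units}
\end{equation}

\paragraph{One payment step.}
Let $N_{t+1}$ be the smallest power of two that is at least $N_t^{3/4}$,
and let $\tau$ be the first index with $N_\tau\le h^8$. Then
$N_\tau>h^6$. For $t<\tau$ we have $N_{t+1}\le N_t^{7/8}\le N_t/4$, so
$\tau=O(\log\log m)$. Put $\varepsilon_t=N_t/(2h)$ and $P_0=P$.

At step $t=0,\ldots,\tau-1$, write $A$ for the current allocation and $P_t$
for its pool. Query all $v_i(A_j)$ with $i\in I$, and apply
Lemma~\ref{lem:subsidy} to the capped values
\[
 a_{ij}=\min\{v_i(A_j),\ v_i(A_i)+\varepsilon_t\}.
\]
Choose $c$ so that $\sum_j(p_j+c)=N_t-N_{t+1}$. Since
$\sum_jp_j\le n^2\varepsilon_t\le N_t/2$, we have $c\ge0$. Independently,
each good of $P_t$ stays in the pool with probability $N_{t+1}/N_t$, and
joins a set $S_j$ with probability $y_j=(p_j+c)/N_t$. Agent $i$ then
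receives $A_{\pi(i)}\cup S_{\pi(i)}$. The step uses at most $n^2$ queries.

\paragraph{The payments are accurate.}
The probability of staying in the pool does not depend on earlier steps.
Thus the goods of $P$ belong to $P_t$ independently, each with probability
$N_t/N_0$. By~\eqref{eq:units}, for $i\in I$,
\begin{equation}
 \E\,v_i(P_t)=N_t,\qquad
 \operatorname{Var}v_i(P_t)\le N_t,\qquad
 \E\sum_{g\in P_t}v_i(g)^2\le N_t.
 \label{eq:moments}
\end{equation}
At step $t$, the error in the payment to bundle $j$ is
\[
 v_i(S_j)-(p_j+c)
 =\bigl(v_i(S_j)-y_jv_i(P_t)\bigr)+y_j\bigl(v_i(P_t)-N_t\bigr).
\]
Given the earlier steps, the second term is fixed, while the first has mean
zero and variance at most $\sum_{g\in P_t}v_i(g)^2$. The error therefore
has unconditional second moment at most $2N_t$. Its absolute value exceeds
$\varepsilon_{t+1}/2$ with probability at most
\[
 8N_t/\varepsilon_{t+1}^2\le32h^2/\sqrt{N_t}.
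\]
These bounds form a series dominated by a geometric one. Their sum over all
$t<\tau$ and all $j$ is at most $64n/h^2\le1/h$.

\paragraph{The excess decreases.}
Suppose that no error exceeds this threshold for agent $i$. We show that
$D_i\le\varepsilon_t$ at every time $t\le\tau$. This holds at $t=0$ by
hypothesis. If it holds at time $t$, then
$v_i^-(A_j)\le a_{ij}\le v_i(A_j)$ for every $j$. Using~\eqref{eq:add},
\[
\begin{aligned}
 v_i^-(A_j\cup S_j)
 &\le a_{ij}+p_j+c+\varepsilon_{t+1}/2\\
 &\le a_{i\pi(i)}+p_{\pi(i)}+c+\varepsilon_{t+1}/2\\
 &\le v_i(A_{\pi(i)}\cup S_{\pi(i)})+\varepsilon_{t+1}.
\end{aligned}
\]

Finally, let $P'=P_\tau$. By~\eqref{eq:moments}, except with probability
$2/h$,
\[
 |v_i(P')-N_\tau|\le N_\tau/4
 \qquad\text{and}\qquad
 \sum_{g\in P'}v_i(g)^2\le hN_\tau.
\]
By Cauchy--Schwarz, any $n^2$ goods of $P'$ are then worth at most
$n\sqrt{hN_\tau}\le N_\tau/4$. Hence $T_i(P')\ge N_\tau/2$, and
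$D_i(A')\le\varepsilon_\tau\le T_i(P')/h$. Moreover,
$v_\ell(P')\le2h^8\le h^{11}\mu_\ell(P)$ by~\eqref{eq:units}. The total
failure probability is at most $5/h$ for each agent in $I$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{algorithm}
\label{alg:main}
Construct the initial allocation of Lemma~\ref{lem:initial} and set
$I=[n]$. While $I$ is nonempty, do the following.
\begin{enumerate}
\item Run the fast phase of Lemma~\ref{lem:fast}, which selects
      $\ell\in I$.
\item Perform two shrinking steps.
\item Remove $\ell$ from $I$.
\end{enumerate}
When $I$ is empty, add the remaining pool to the bundle of agent $1$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Assume that every application of Lemmas~\ref{lem:shrink},
\ref{lem:initial}, and~\ref{lem:fast} below succeeds. We show that the
following invariants hold before and after each iteration:
\begin{align}
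 \mu_i(P)&\le\mu_i(A_j) &&(i,j\in[n]),\label{eq:inv1}\\
 D_i(A)&\le T_i(P)/(2h) &&(i\in I),\label{eq:inv2}\\
 D_i(A)+v_i(P)&\le0 &&(i\notin I).\label{eq:inv3}
\end{align}
They hold initially by Lemma~\ref{lem:initial}. Invariant~\eqref{eq:inv1}
persists because bundles only grow and the pool only shrinks.
Invariant~\eqref{eq:inv2} is restored by Lemma~\ref{lem:fast} followed by
two applications of Lemma~\ref{lem:shrink}(b). An agent outside $I$ never
loses value in either procedure, so~\eqref{eq:add} shows that she continues
to satisfy~\eqref{eq:inv3}.

It remains to establish~\eqref{eq:inv3} for $\ell$. Let $P$ be the pool at
the start of the iteration. After the fast phase, the pool is worth at most
$h^{11}\mu_\ell(P)$ to her. After the first shrinking step, it is worth at
most $\mu_\ell(P)/h$ by Lemma~\ref{lem:shrink}(a). By~\eqref{eq:inv1},
every bundle now contains a good that she values at least twice as much as
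the whole pool. Lemma~\ref{lem:shrink}(c), applied to the second shrinking
step, gives~\eqref{eq:inv3} for $\ell$.

After $n$ iterations, all agents satisfy~\eqref{eq:inv3}.
By~\eqref{eq:add}, allocating the remaining pool leaves every excess
nonpositive. The output is therefore EF1.

Each lemma uses fresh random choices, and its hypotheses hold whenever the
earlier applications have succeeded. The probability that some application
fails is thus at most
\[
 \frac{7n}{h}+n\Bigl(\frac{5n}{h}+\frac{8n}{h}\Bigr)
 \le\frac{20n^2}{h}\le\delta.
\]
Whatever the random choices, there are $2n+1$ shrinking steps and $n$ fast
phases. Together they use
$O(n^5\log h+n^3\log\log m)$ queries. Only nonempty atoms are stored, so all
steps take time polynomial in $n$, $m$, and $\log h$.
\end{proof}

\section{Lower bounds}

In this section $n$ is fixed, $m\to\infty$, and all agents have the same
valuation. We draw this valuation at random. By averaging, it suffices to
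bound the success probability of a deterministic algorithm that makes at
most $q$ queries.

\subsection{Gaussian values}

Let $\lambda=\log m$, and let the values $v(g)$ be independent normal
variables with mean $\lambda$ and variance one. Let $\mathcal E$ be the
event that all values lie in $[\lambda/2,2\lambda]$. Its complement has
probability at most $2me^{-\lambda^2/8}=o(1)$. The hard distribution is
obtained by conditioning on $\mathcal E$. We analyze the unconditioned
distribution, extending the algorithm arbitrarily to invalid answers. This
changes the success probability by $o(1)$.

Define the \emph{imbalance} $\Delta(S)=v(S)-v(M)/n$. On $\mathcal E$, any
two bundles of an EF1 allocation differ in value by at most $2\lambda$. So
a complete EF1 allocation satisfies
\begin{equation}
 |\Delta(A_1)|\le2\lambda.
 \label{eq:balanced}
\end{equation}

\begin{lemma}[Constant error]
\label{lem:loglog}
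An algorithm making $q\le\frac13\log\log m$ value queries succeeds on this
distribution with probability $o(1)$.
\end{lemma}

\begin{proof}
We may assume that exactly $q$ sets are queried. Treat the output bundle
$A_1$ as query number $q+1$. Let $\Pi_t$ be the partition of $M$ generated
by the first $t$ queried sets, with $\Pi_0=\{M\}$. It has at most $2^t$
parts. Let $\mathcal F_t$ record the values of all parts of
$\Pi_0,\ldots,\Pi_t$. This information determines the first $t$ answers,
and hence $\Pi_{t+1}$.

\paragraph{The unrevealed noise.}
Consider the subspace of vectors in $\mathbb R^M$ that are constant on each
part of $\Pi_t$. Given $\mathcal F_t$, the component of $v$ in this subspace
is known, and its component in the orthogonal complement is a standard
Gaussian vector. This follows by induction on $t$: the mean of $v$ is a
constant vector, the next subspace is determined by $\mathcal F_t$, and
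orthogonal components of a standard Gaussian are independent.

Consequently, for a set $S$ determined by $\mathcal F_t$, the conditional
distribution of $\Delta(S)$ is normal with variance
\[
 \sum_{C\in\Pi_t}\frac{|C\cap S|\,|C\setminus S|}{|C|}\ge\frac{d_t(S)}2,
 \qquad
 d_t(S)=\sum_{C\in\Pi_t}\min\{|C\cap S|,|C\setminus S|\}.
\]
Observe that $S$ differs in $d_t(S)$ goods from some union of parts of
$\Pi_t$.

\paragraph{Large changes miss the target.}
Put $x_t=m^{3^{-t}}$. Call step $t$ \emph{lucky} if some union $S$ of parts
of $\Pi_{t+1}$ has $d_t(S)>x_t/(4\lambda)$ and $|\Delta(S)|<x_{t+1}$.
There are at most $2^{2^{t+1}}$ unions. Bounding the normal density by its
maximum, we see that step $t$ is lucky with probability at most
\[
 2^{2^{t+1}}\cdot\frac{2x_{t+1}}{\sqrt{2\pi x_t/(8\lambda)}}
 \le3\sqrt\lambda\;2^{2^{t+1}}x_t^{-1/6}.
\]
For $t\le q$, we have $2^{t+1}\le2(\log m)^{1/3}$ and
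$\log x_t\ge(\log m)^{0.47}$. The probability that any of the steps
$0,\ldots,q$ is lucky is therefore $o(1)$.

\paragraph{Small changes do not reach it.}
Assume that $\mathcal E$ holds and that no step is lucky. We claim that,
for $t\le q+1$, every union $S$ of parts of $\Pi_t$ has
$|\Delta(S)|\ge x_t$. For $t=0$, both unions have
$|\Delta(S)|\ge v(M)/n\ge m$. Let $S$ be a union of parts of $\Pi_{t+1}$.
If $d_t(S)>x_t/(4\lambda)$, the claim holds because step $t$ is not lucky.
Otherwise the induction hypothesis gives
\[
 |\Delta(S)|\ge x_t-2\lambda d_t(S)\ge x_t/2\ge x_{t+1}.
\]
In particular, $|\Delta(A_1)|\ge x_{q+1}>2\lambda$, which
violates~\eqref{eq:balanced}.
\end{proof}

\subsection{Small error}

The next argument is a quantitative form of the deterministic lower bound
of Oh et al.~\cite{OPS21}.

\begin{lemma}[Small error]
\label{lem:delta}
An algorithm with $q$ value queries and error probability at most $\delta$
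satisfies $q\ge\min\{\log m,\log(1/\delta)\}-\log(2n)$.
\end{lemma}

\begin{proof}
Fix the algorithm's random choices. For each good $g$, run it on the
valuation in which $g$ is worth $2$ and all other goods are worthless.
Label $g$ with the sequence of answers and the index of the output bundle
containing $g$. We may assume that the output is always complete, so there
are at most $n2^q$ labels.

Now give value $1$ to two distinct goods chosen uniformly at random, and
value $0$ to the rest. If the two goods have the same label, every query in
their common run contains both or neither. The algorithm then follows this
run and puts both goods in one bundle, which violates EF1. By convexity,
the labels agree with probability at least $1/(n2^q)-1/m$. Hence
$\delta+1/m\ge1/(n2^q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For the upper bound, use the better of Theorems~\ref{thm:random}
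and~\ref{thm:det}. For the lower bound, take the average of the bounds in
Lemmas~\ref{lem:loglog} and~\ref{lem:delta}.
\end{proof}

\subsection{Comparisons and subadditive valuations}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
For comparison queries, use the Gaussian valuation $v$. For subadditive
valuations, let $u(\varnothing)=0$, and for nonempty $S$ let $u(S)=1$ if
$\Delta(S)<0$ and $u(S)=2$ otherwise. On $\mathcal E$, the function $u$ is
monotone and subadditive. Here EF1 means that any envy toward a bundle can
be removed by deleting one of its goods.

In both settings, on $\mathcal E$, a complete EF1 allocation satisfies
$|\Delta(A_1)|\le2n\lambda$. For $v$, this follows
from~\eqref{eq:balanced}. For $u$, recall that $\sum_j\Delta(A_j)=0$.
Either all these imbalances vanish, or some agent has $u$-value at most
one. In the latter case, her EF1 conditions imply
$\Delta(A_j)\le2\lambda$ for all $j$, and the bound follows.

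Each query has at most three possible answers in either setting. A
deterministic algorithm with $q$ queries can thus output at most $3^q$
different sets as $A_1$. For a fixed set $S$, the variable $\Delta(S)$ is a
linear combination of all $m$ values, with coefficients of absolute value
at least $1/n$. Its variance is at least $m/n^2$, so
$\Pr(|\Delta(S)|\le2n\lambda)\le2n^2\lambda/\sqrt m$. The success
probability is at most $3^q\cdot2n^2\lambda/\sqrt m+o(1)$. This is at least
$2/3$ only if $q=\Omega(\log m)$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:tight} settles the dependence on $m$ and $\delta$ for
additive goods. Our lower bounds treat $n$ as fixed, and we have no reason
to think that the powers of $n$ in the upper bounds are optimal.

Algorithm~\ref{alg:main} does not identify the goods whose removal
eliminates envy, so it does not certify its output. This is unavoidable:
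by Lemma~\ref{lem:delta}, an algorithm that never errs needs
$\Omega(\log m)$ queries in the worst case.

Finally, additive valuations admit $O(\log\log m)$ queries and subadditive
valuations do not. We do not know on which side submodular valuations lie.

\section*{Declaration of AI use}

The results, proofs, and text of this paper were produced by an AI system.

\end{document}
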